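\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[a4paper]{geometry}

\newcommand{\dom}{\operatorname{Dom}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\ac}{\mathrm{ac}}
\newcommand{\Id}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IL}{\mathsf{L}}
\newcommand{\IW}{\mathsf{W}}
\newcommand{\Cc}{\mathsf{C}^\infty_{\mathrm c}}
\newcommand{\HH}{\mathscr{H}}
\newcommand{\JJ}{\mathscr{J}}
\newcommand{\RR}{\mathscr{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\tT}{\widetilde{T}}
\newcommand{\sce}[2]{\langle #1,#2\rangle}
\DeclareMathOperator*{\slim}{s-lim}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
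\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{introenv}[2]{\par\medskip\noindent\textbf{#1~\ref{#2}.} \itshape}{\par\medskip}

\title[Scattering under a measurable perturbation]{Scattering theory of the Hodge-Laplacian under a measurable perturbation of the metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $g$ be a complete Riemannian metric on an $m$-dimensional manifold, and let $h$ be any measurable Riemannian metric. We prove that the wave operators of the two Hodge-Laplacians exist and are complete if the \emph{zeroth order} deviation of $h$ from $g$ lies in $\IL^1\cap\IL^m$, with respect to an explicit weight that depends only on $g$. The metrics need not be conformal or quasi-isometric, and no derivative of $h$ is involved. Both exponents are optimal. If the Weitzenb\"ock curvature of $g$ is bounded from below, the weight is the reciprocal volume of unit balls. For $m\geq5$ we show that Ricci bounds cannot replace this curvature condition, even if they are two-sided and imposed on both metrics.
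\end{abstract}

\maketitle

\section*{Introduction}

\noindent Let $(M,g)$ be a complete Riemannian manifold of dimension $m\geq2$, with volume measure $\mu$ and with Hodge-Laplacian $H^{(k)}_g$ on $k$-forms. If $h$ is a second metric and the wave operators of the pair $H^{(k)}_h$, $H^{(k)}_g$ exist and are complete, then the absolutely continuous parts of these operators are unitarily equivalent. One would therefore like to know how close $h$ has to be to $g$ for this to happen.

For functions, M\"uller and Salomonsen \cite{MS} gave a criterion on manifolds of bounded curvature which involves two derivatives of $g-h$. Hempel, Post and Weder \cite{HPW} replaced it by an integral condition on the zeroth order deviation, weighted with the power $-(m+2)$ of a lower bound for both harmonic radii. G\"uneysu and Thalmaier \cite{GT} then removed the harmonic radii. With $v_g(x,r):=\mu(B_g(x,r))$, their result implies:

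\medskip
\noindent\emph{If $g$ and $h$ are complete and quasi-isometric, both Ricci curvatures are bounded from below, and the zeroth order deviation is integrable with respect to $v_g(\cdot,1)^{-1}\mu$, then the wave operators on functions exist and are complete.}
\medskip

For differential forms, Bei, G\"uneysu and M\"uller \cite{BGM} treated conformal perturbations $h=\e^{2\psi}g$. Their main theorem requires that $\psi$ and $|\Id\psi|$ be bounded, that both curvature endomorphisms be bounded from below, and that
\begin{equation}\label{bgm}
\int_M\max\{\sinh(2|\psi|),|\Id\psi|\}\,r_0^{-(m+2)}\,\Id\mu<\infty,
\end{equation}
where $r_0:M\to(0,1]$ bounds both harmonic radii from below. Baumgarth \cite{Ba} obtained a criterion for general quasi-isometric metrics, and Boldt and G\"uneysu \cite{BG} one for spin Dirac operators. These results again involve the curvature of both metrics and their first order deviation. As the codifferential contains derivatives of the metric, the first order term is regarded as unavoidable in \cite{BGM,Ba}. We are concerned with the following question:

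\medskip
\noindent\emph{Is there a criterion for forms of all degrees which involves nothing but the geometry of $g$ and the pointwise size of the perturbation?}
\medskip

To state the answer, let $h$ be a measurable Riemannian metric, let $\e^{2\sigma_1},\dots,\e^{2\sigma_m}$ be its eigenvalues relative to $g$, and put
\begin{equation}\label{theta}
\theta=\theta_{g,h}:=\exp\big(|\sigma_1|+\dots+|\sigma_m|\big)-1:M\longrightarrow[0,\infty).
\end{equation}
The metrics are quasi-isometric precisely when $\theta$ is bounded. Only then is the identity map $I$ an isomorphism between the two spaces of $\IL^2$-forms, but there is always a canonical pointwise unitary identification $J$. Let $\RR^{(j)}$ be the Weitzenb\"ock curvature of $g$ on $j$-forms. Let $r_k(x)$ be the largest $r\leq1$ such that $\Ric_g$, $\RR^{(k-1)}$, $\RR^{(k)}$, $\RR^{(k+1)}$ are $\geq-r^{-2}$ on $B_g(x,r)$, and set $w_k(x):=v_g(x,r_k(x))^{-1}$. This weight is defined on every complete manifold.

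\begin{introenv}{Theorem}{main}
Let $g$ be complete, let $h$ be a measurable metric, and assume that
\[
\int_M(\theta+\theta^m)\,w_k\,\Id\mu<\infty .
\]
Then the wave operators $W_\pm(H^{(k)}_h,H^{(k)}_g,J)$ exist and are complete. If $h$ is quasi-isometric to $g$, they coincide with $W_\pm(H^{(k)}_h,H^{(k)}_g,I)$.
\end{introenv}

For quasi-isometric metrics the term $\theta^m$ is redundant. If $\RR$ is bounded from below, $w_k$ may be replaced by $v_g(\cdot,1)^{-1}$ (Corollary \ref{lower}). In the setting of \cite{BGM}, condition \eqref{bgm} is thus relaxed to $\int\sinh(2|\psi|)r_0^{-m}\Id\mu<\infty$, and all assumptions on $\Id\psi$ and on the geometry of $h$ disappear. We derive Theorem \ref{main} from a criterion in which no curvature occurs (Theorem \ref{abstract}). The latter also contains the criteria of \cite{HPW,GT,Ba}, with their hypotheses on the geometry of the second metric removed. So the results are new for functions as well.

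Theorem \ref{main} is optimal in the following respects.
\begin{itemize}
\item One cannot replace $\theta$ by $\theta^p$ with $p>1$, nor $w_k$ by $w_k^q$ with $q<1$ (Proposition \ref{ex1}).
\item One cannot replace $\theta^m$ by $\theta^p$ with $p<m$. For $p<m-1$ this fails even if $h$ is smooth and complete (Proposition \ref{ex2}).
\item The Ricci curvature alone determines a valid weight if $k\in\{0,m\}$ or $m\leq3$. For $m\geq5$, however, the statement quoted above from \cite{GT} is \emph{false} for $2$-forms (Proposition \ref{ex3}).
\end{itemize}
We do not decide whether Ricci bounds suffice for $m=4$, or whether exponents $p\in[m-1,m)$ suffice for smooth $h$.

\medskip
We now describe the proof. The criteria of \cite{HPW,BGM,GT,Ba} factorize the perturbation into two Hilbert-Schmidt operators, one for each metric, and estimate each factor by regularity theory for that metric. We keep the factorization, but change two things.

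First, we work with the operators $\left(\begin{smallmatrix}0&\delta\\ \Id&0\end{smallmatrix}\right)$ on pairs of adjacent degrees. If $T$ is this operator for $g$, then the one for $h$ is equivalent to $\tT=\cB^{-1}T$, where $\cB$ is an algebraic expression in $g$ and $h$. This removes the derivatives of $h$. It is the classical way of writing Maxwell's equations in an inhomogeneous medium. For the trace class theory of such multiplicative perturbations on $\IR^m$, with bounded $\cB^{\pm1}$, see Birman \cite{Bi}, Deift \cite{De} and Yafaev \cite{Ya}. In particular, \cite{Ya} obtains Schatten class estimates without smoothness of $\cB$, for elliptic $T$ with constant coefficients and power weights. For the stability of the essential spectrum of the Hodge-Laplacian, see \cite[Appendix A]{GM}.

Second, and this is the main new step, we show that the Hilbert-Schmidt estimate for $g$ \emph{implies} the one needed for $h$:

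\begin{introenv}{Proposition}{transfer}
Let $Q_L$ and $F_\lambda$ be the spectral projections of $|T|$ for $[1/L,L]$ and of $|\tT|$ for $[1/\lambda,\lambda]$. Under the assumptions of Section \ref{sec3}, the operator $(1-Q_L)F_\lambda$ is Hilbert-Schmidt for every $\lambda$ and all sufficiently large $L$.
\end{introenv}

The proof is an energy estimate followed by an iteration in the trace class, and it uses no regularity theory for $h$. The proposition also replaces the equality of form domains in the Belopol'skii-Birman theorem, which is not available here.

\medskip
Section \ref{sec1} introduces the operators. Section \ref{sec2} contains two estimates for the metric $g$. The main results are proved in Section \ref{sec3}, and Section \ref{sec4} gives the applications and the counterexamples. The facts that we use from abstract scattering theory are stated in Appendix \ref{app}.

\section{Setting and some facts on measurable metrics}\label{sec1}

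Throughout, $M$ is a connected smooth manifold without boundary, of dimension $m\geq2$, and $g$ is a smooth complete metric on $M$. Forms are complex-valued. The symbols $(\cdot,\cdot)$, $|\cdot|$, $\|\cdot\|$, $\mu$ refer to $g$, and we write $\sce{\alpha}{\beta}=\int(\alpha,\beta)\,\Id\mu$ whenever the integral converges absolutely. The trace class and the Hilbert-Schmidt class are denoted by $\JJ^1$ and $\JJ^2$. Conditions on degrees outside $\{0,\dots,m\}$ are void.

A \emph{measurable metric} $h$ is a Borel field of scalar products on the tangent spaces. Its Hilbert space $\Omega_{\IL^2}(M,h)$ of square integrable forms has the scalar product
\[
\sce{\alpha}{\beta}_h=\sce{\cA\alpha}{\beta},
\]
where $\cA$ is a positive, degree preserving Borel endomorphism of the exterior bundle. If $h=\sum\e^{2\sigma_i}e^i\otimes e^i$ in a $g$-orthonormal coframe, then $\bigwedge_{i\in S}e^i$ is an eigenvector of $\cA$ with eigenvalue $\exp(\sum_{i\notin S}\sigma_i-\sum_{i\in S}\sigma_i)$. Hence, with $\theta$ as in \eqref{theta}, every eigenvalue $b$ of $\cA$ or $\cA^{-1}$ lies in $[(1+\theta)^{-1},1+\theta]$, and so satisfies
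\begin{equation}\label{pointwise}
|b-1|\leq\theta,\qquad b^{-1}(b-1)^2\leq\theta,\qquad(b^{1/2}-1)^2\leq\theta .
\end{equation}
The identification operator
\[
J:=\cA^{-1/2}:\Omega_{\IL^2}(M,g)\longrightarrow\Omega_{\IL^2}(M,h)
\]
is unitary. If $\theta$ is bounded, we also have the isomorphism $I:\alpha\mapsto\alpha$.

All our hypotheses imply $\theta\in\IL^1_{\mathrm{loc}}$, which we assume from now on. Then $\Omega_{\IL^2}(M,h)$ embeds continuously into the locally integrable forms, and it contains the space $\Cc$ of smooth compactly supported forms as a dense subspace. Let $\Id_h$ be the distributional exterior derivative on the domain
\[
\{\alpha\in\Omega_{\IL^2}(M,h)\mid\Id\alpha\in\Omega_{\IL^2}(M,h)\}.
\]
It is closed and densely defined, and $\im\Id_h\subset\Ker\Id_h$. Put $\delta_h:=\Id_h^*$. As for every Hilbert complex \cite{BL}, the \emph{Hodge-Laplacian}
\[
H_h=\bigoplus_kH_h^{(k)}:=\delta_h\Id_h+\Id_h\delta_h
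\]
is self-adjoint and is reduced by the orthogonal decomposition
\begin{equation}\label{hodge}
\Omega_{\IL^2}(M,h)=\Ker H_h\oplus(\Ker\Id_h)^\perp\oplus(\Ker\delta_h)^\perp .
\end{equation}
It equals $\delta_h\Id_h$ on the second summand and $\Id_h\delta_h$ on the third. If $h$ is smooth and complete, the Hodge-Laplacian is essentially self-adjoint on $\Cc$ \cite{St}, so $H_h$ is the usual operator. This applies in particular to $g$. For locally bounded measurable metrics, compare \cite{BH}.

\section{The curvature radius and the weight $w_k$}\label{sec2}

The Weitzenb\"ock curvature $\RR=\bigoplus_j\RR^{(j)}$ is defined by $H_g=\nabla^*\nabla+\RR$ on $\Cc$. One has $\RR^{(0)}=0$ and $\RR^{(1)}=\Ric_g$, and the local Hodge star conjugates $\RR^{(j)}$ to $\RR^{(m-j)}$.

\begin{definition}
For $k\in\{0,\dots,m\}$ and $x\in M$, let $r_k(x)$ be the largest $r\in(0,1]$ such that $\Ric_g\geq-r^{-2}$ and $\RR^{(j)}\geq-r^{-2}$ on $B_g(x,r)$ for $|j-k|\leq1$. We put
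\[
w_k(x):=v_g(x,r_k(x))^{-1}.
\]
\end{definition}

The function $r_k$ is $1$-Lipschitz, so $w_k$ is positive and continuous.

We use the following case of the mean value inequality of Li and Schoen \cite[Theorem 2.1]{LS}. Suppose that $\Ric\geq-\rho^{-2}$ on a ball $B(z,\rho)$ in a complete noncompact manifold, and that $\Phi\geq0$ is smooth and subharmonic there. Then $\Phi(z)$ is at most a dimensional constant times the average of $\Phi$ over $B(z,\rho/5)$.

\begin{proposition}\label{bernstein}
There is a $C=C(m)$ such that for $|j-k|\leq1$, $\kappa\geq1$ and $u\in\im1_{[0,\kappa^2]}(H_g^{(j)})$ one has
\begin{equation}\label{sup}
|u(x)|^2\leq C\kappa^mw_k(x)\|u\|^2\quad\text{for all }x\in M.
\end{equation}
Consequently $f^{1/2}1_{[0,\kappa^2]}(H_g^{(j)})\in\JJ^2$ for every Borel function $f\geq0$ with $\int fw_k\,\Id\mu<\infty$.
\end{proposition}

\begin{proof}
We use the familiar harmonic extension in an additional variable. Put $\rho:=r_k(x)/\kappa$ and $U(y,t):=(\exp(tH_g^{1/2})u)(y)$. By elliptic regularity $U$ is smooth. It satisfies $\partial_t^2U=H_gU$, and $\|U(\cdot,t)\|\leq\e\|u\|$ for $|t|\leq\rho$. With $\Delta\geq0$ the scalar Laplacian of $g$, we have on $B_g(x,\rho)\times\IR$
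\[
(\partial_t^2-\Delta)|U|^2=2|\partial_tU|^2+2|\nabla U|^2+2(\RR U,U)\geq-2\rho^{-2}|U|^2 .
\]
So $\Phi(y,t,\tau):=\e^{2\tau/\rho}|U(y,t)|^2$ is subharmonic on the ball of radius $\rho$ around $(x,0,0)$ in $M\times\IR^2$. The concentric ball of radius $\rho/5$ contains $B_g(x,\rho/10)\times[-\rho/10,\rho/10]^2$ and lies in $M\times[-\rho,\rho]^2$. The mean value inequality therefore gives
\[
|u(x)|^2\leq Cv_g(x,\rho/10)^{-1}\|u\|^2 .
\]
By the Bishop-Gromov inequality, $v_g(x,r_k(x))\leq C\kappa^mv_g(x,\rho/10)$, and \eqref{sup} follows.

If $(u_i)$ is an orthonormal basis of the spectral subspace, then \eqref{sup}, applied to each component at $x$, gives $\sum_i|u_i(x)|^2\leq2^mC\kappa^mw_k(x)$. Integration against $f$ proves the last claim.
\end{proof}

The next inequality is only needed for unbounded $\theta$. Its proof adapts the spectral splitting argument of Rumin \cite{Ru} to a weight that depends on the point.

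\begin{proposition}\label{sobolev}
There is a $C=C(m)$ such that for $|j-k|\leq1$, all Borel functions $f\geq0$ and all $j$-forms $u\in\dom(H_g^{1/4})$ one has
\[
\int_Mf|u|^2\,\Id\mu\leq C\Big(\int_Mf^mw_k\,\Id\mu\Big)^{1/m}\big(\|H_g^{1/4}u\|^2+\|u\|^2\big).
\]
\end{proposition}

\begin{proof}
Let $\Lambda:=(1+H_g)^{1/2}$, normalize $\|\Lambda^{1/2}u\|=1$, and put $u_n:=1_{[1,2^n)}(\Lambda)u$, so that $u_0=0$. As $\|u_{n+1}-u_n\|^2\leq2^{-n}$ and $m\geq2$, estimate \eqref{sup} and a geometric series give
\[
|u_n(x)|^2\leq C2^{n(m-1)}w_k(x).
\]
Let $M_0:=\{f<2\}$ and $M_n:=\{2^n\leq f<2^{n+1}\}$ for $n\geq1$. Then
\[
\int_Mf|u|^2\,\Id\mu\leq2\sum_{n\geq1}\int_{M_n}f|u_n|^2\,\Id\mu+2\sum_{n\geq0}2^{n+1}\|u-u_n\|^2\leq C\int_Mf^mw_k\,\Id\mu+8,
\]
because $\sum_n2^n1_{[2^n,\infty)}(\Lambda)\leq2\Lambda$. Now apply this to $f/(\int f^mw_k\,\Id\mu)^{1/m}$.
\end{proof}

\section{Main results: Existence and completeness of the wave operators}\label{sec3}

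We first consider two adjacent degrees. Fix $j\in\{0,\dots,m-1\}$, and for $\nu\in\{g,h\}$ define the self-adjoint operator
\[
T_\nu(u,v):=(\delta_\nu v,\Id_\nu u)\quad\text{in }\Omega^j_{\IL^2}(M,\nu)\oplus\Omega^{j+1}_{\IL^2}(M,\nu).
\]
For $\nu=g$ we call this space $\HH$, and we write $T:=T_g$, $H:=H_g^{(j)}\oplus H_g^{(j+1)}$ and
\[
P_0:=1_{\{0\}}(T),\qquad Q_L:=1_{[1/L,L]}(|T|)\quad(L>1).
\]
By \eqref{hodge}, the operators $T$ and $H$ commute, and $T^2=H$ on $(\Ker T)^\perp$. Up to and including Proposition \ref{pair} we make two assumptions:
\begin{enumerate}[(A)]
\item For every $\varepsilon>0$ there is a $C_\varepsilon$ such that
\begin{equation}\label{form}
\int_M(1+\theta)|\varphi|^2\,\Id\mu\leq\varepsilon\|H_g^{1/4}\varphi\|^2+C_\varepsilon\|\varphi\|^2
\end{equation}
for all $\varphi\in\dom(H_g^{1/4})$ of degree $j$ or $j+1$.
\item $\theta^{1/2}Q_L\in\JJ^2$ for all $L>1$.
\end{enumerate}

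Put $\cB:=\cA|_{\wedge^j}\oplus\cA^{-1}|_{\wedge^{j+1}}$ and $V:=\cB-1$. Let $\HH_\pm$ be the Hilbert space of Borel sections of $\wedge^j\oplus\wedge^{j+1}$ with finite norm $\|\xi\|_\pm:=\|\cB^{\pm1/2}\xi\|$. The spaces $\HH_+$ and $\HH_-$ are dual under $\sce{\cdot}{\cdot}$, and $\cB:\HH_+\to\HH_-$ is unitary. The unitary map $(u,v)\mapsto(u,\cA v)$ turns $T_h$ into a self-adjoint operator $\tT$ in $\HH_+$, and it turns $J$ into $\cB^{-1/2}:\HH\to\HH_+$. We put
\[
F_\lambda:=1_{[1/\lambda,\lambda]}(|\tT|)\quad(\lambda>1).
\]
From \eqref{pointwise} and (B) we get
\begin{equation}\label{hs}
VQ_L\in\JJ^2(\HH,\HH_-),\qquad|V|^{1/2}Q_L\in\JJ^2(\HH),\qquad(\cB^{1/2}-1)Q_L\in\JJ^2(\HH).
\end{equation}

Let $\IW^s$, $s\in\IR$, be the scale of Hilbert spaces with norms $\|(1+H)^{s/2}\cdot\|$. Since $g$ is complete, $\Cc$ is dense in $\IW^s$ for $s\leq2$. Bounded Borel functions of $T$ act on every $\IW^s$, and $T$ maps $\IW^s$ to $\IW^{s-1}$. By (A) and duality there are continuous dense embeddings
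\[
\IW^{1/2}\subset\HH_\pm\subset\IW^{-1/2},
\]
which are compatible with the pairing $\sce{\cdot}{\cdot}$. In this way functions of $T$ can be applied to elements of $\HH_\pm$. In particular, $Q_L$ maps $\IW^{-1/2}$ continuously into every $\IW^s$. It is therefore bounded between any two of the spaces $\HH$, $\HH_+$, $\HH_-$.

\begin{lemma}\label{structure}
\begin{enumerate}[a)]
\item For $\xi\in\dom(\tT)$ one has $T\xi=\cB\tT\xi$.
\item One has $\IW^{3/2}\subset\dom(\tT)$.
\item $P_0$ maps $\dom(\tT)$ into $\Ker\tT$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\xi=(u,\cA v)$, so that $\cB\tT\xi=(\cA\delta_hv,\Id u)$. For $\varphi=(\varphi_1,\varphi_2)\in\Cc$,
\[
\sce{\xi}{T\varphi}=\sce{u}{\delta_g\varphi_2}+\sce{v}{\Id\varphi_1}_h=\sce{\Id u}{\varphi_2}+\sce{\delta_hv}{\varphi_1}_h=\sce{\cB\tT\xi}{\varphi}.
\]
By density the outer terms agree for all $\varphi\in\IW^{3/2}$, which is a). The same identity reads $\sce{\tT\xi}{\varphi}_+=\sce{\xi}{\cB^{-1}T\varphi}_+$. As $\tT$ is self-adjoint, this gives b).

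For c), let $\xi^\perp:=(1-P_0)\xi$. By a) we have $T\xi^\perp\in\IW^{-1/2}$. Hence $\xi^\perp\in\IW^{1/2}$ and $P_0\xi\in\HH_+$. The form
\[
\beta(\zeta,\xi):=\sce{\tT\zeta}{P_0\xi}_+=\sce{\tT\zeta}{\xi}_+-\sce{T\zeta^\perp}{\xi^\perp}
\]
on $\dom(\tT)$ is Hermitian, as the last expression shows. We have to prove $\beta=0$, and we may assume that $\zeta$ and $\xi$ have pure degree. Note that $P_0$ preserves degrees, since $T^2$ does.

If $\xi$ has degree $j$, then $P_0\xi$ lies in $\Omega^j_{\IL^2}(M,h)$ and is closed as a distribution. By the definition of $\Id_h$ it lies in $\Ker\tT$, so $\beta(\zeta,\xi)=0$. By symmetry, the same holds if $\zeta$ has degree $j$. If both have degree $j+1$, then $\tT\zeta$ and $P_0\xi$ have different degrees and are orthogonal.
\end{proof}

\begin{proposition}\label{transfer}
For every $\lambda>1$ and all sufficiently large $L$ one has
\[
(1-Q_L)F_\lambda\in\JJ^2(\HH_+).
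\]
\end{proposition}

\begin{proof}
\emph{Step 1: Two small operators.} Let
\[
G_<:=T\,1_{(0,1/L)}(|T|),\qquad G_>:=T^{-1}1_{(L,\infty)}(|T|).
\]
If $G$ is either of them, then \eqref{form} gives
\[
\big\||G|^{1/2}\varphi\big\|_\pm^2\leq\eta\|\varphi\|^2\quad\text{for }\varphi\in\HH,\qquad\text{where }\eta:=\varepsilon+C_\varepsilon/L .
\]
By duality, $|G|^{1/2}:\HH_\pm\to\HH$ also has norm at most $\eta^{1/2}$. Since $G=|G|^{1/2}\operatorname{sgn}(T)|G|^{1/2}$, the operators $G_<:\HH_+\to\HH_-$ and $G_>:\HH_-\to\HH_+$ have norm at most $\eta$. We take $\varepsilon:=1/(8\lambda)$ and $L$ so large that $\eta\leq1/(4\lambda)$.

\emph{Step 2: An energy estimate.} On the Hilbert space $\mathscr K:=\im F_\lambda\subset\HH_+$ consider the bounded operators
\[
X:=1-Q_L:\mathscr K\to\HH_+,\qquad Y:=VQ_L:\mathscr K\to\HH_- .
\]
By \eqref{hs}, $Y$ is Hilbert-Schmidt. For $\xi\in\mathscr K$ we have
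\begin{equation}\label{split}
\cB\xi=\cB X\xi+Y\xi+Q_L\xi,\qquad X\xi=P_0\xi+\xi_<+\xi_>,
\end{equation}
where $\xi_<:=1_{(0,1/L)}(|T|)\xi$ and $\xi_>:=1_{(L,\infty)}(|T|)\xi$ lie in $\IW^{1/2}$. Now $\sce{Q_L\xi}{X\xi}=0$. Moreover $\sce{\cB\xi}{P_0\xi}=0$ by Lemma \ref{structure}c), because $\mathscr K$ is orthogonal to $\Ker\tT$. Therefore
\[
\|X\xi\|_+^2=\sce{\cB\xi}{\xi_<}+\sce{\cB\xi}{\xi_>}-\sce{Y\xi}{X\xi}.
\]
Put $\xi_{\pm1}:=\tT^{\pm1}\xi\in\mathscr K$. Lemma \ref{structure}a) gives $\cB\xi=T\xi_{-1}$ and $\xi_>=G_>\cB\xi_1$. Both $G_<$ and $G_>$ vanish when multiplied by $Q_L$ on either side. Together with \eqref{split} this yields
\begin{align*}
\sce{\cB\xi}{\xi_<}&=\sce{\xi_{-1}}{G_<\xi}=\sce{X\xi_{-1}}{G_<X\xi},\\
\sce{\cB\xi}{\xi_>}&=\sce{\cB X\xi+Y\xi}{G_>(\cB X\xi_1+Y\xi_1)}.
\end{align*}
Set $a:=\|X\xi\|_+$, $b:=\|Y\xi\|_-$ and $c:=\eta(\|X\xi_{-1}\|_++\|X\xi_1\|_++\|Y\xi_1\|_-)$. Step 1 shows $a^2\leq(a+b)(b+c)$, and hence $a\leq2b+c$. By the Cauchy-Schwarz inequality,
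\begin{equation}\label{energy}
\|X\xi\|_+^2\leq16\|Y\xi\|_-^2+4\eta^2\big(\|Y\xi_1\|_-^2+\|X\xi_1\|_+^2+\|X\xi_{-1}\|_+^2\big).
\end{equation}

\emph{Step 3: Iteration.} On $\mathscr K$, the operators $\tT^{\pm1}$ are self-adjoint with norm at most $\lambda$. For bounded operators $S$ on $\mathscr K$ let
\[
\Psi(S):=4\eta^2\big(\tT S\tT+\tT^{-1}S\tT^{-1}\big).
\]
The map $\Psi$ preserves order. Its norm is at most $8\eta^2\lambda^2\leq1/2$, both on the bounded operators and on $\JJ^1$. Inequality \eqref{energy} says that
\[
X^*X\leq S_0+\Psi(X^*X),\qquad S_0:=16Y^*Y+4\eta^2\tT Y^*Y\tT\in\JJ^1 .
\]
We iterate this. Since $\|\Psi^n(X^*X)\|\to0$, we obtain $0\leq X^*X\leq\sum_{n\geq0}\Psi^n(S_0)\in\JJ^1$.
\end{proof}

\begin{proposition}\label{pair}
The wave operators $W_\pm(T_h^2,T_g^2,J)$ and $W_\pm(T_g^2,T_h^2,J^*)$ exist.
\end{proposition}

\begin{proof}
We work with $\tT$, $\cB^{-1/2}$ and $\cB^{1/2}$ in place of $T_h$, $J$ and $J^*$.

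\emph{Step 1: Truncated identifications.} For arbitrary $\lambda,L>1$ let $J_0:=F_\lambda Q_L:\HH\to\HH_+$. Its adjoint is $J_0^*=Q_L\cB F_\lambda$. By Lemma \ref{structure},
\[
K:=\tT J_0-J_0T=-F_\lambda\cB^{-1}VTQ_L .
\]
Choose $L'$ such that $X':=(1-Q_{L'})F_\lambda\in\JJ^2$. For $\xi\in\HH_+$ and $\varphi\in\HH$,
\[
-\sce{\xi}{K\varphi}_+=\sce{X'\xi}{VTQ_L\varphi}+\sce{|V|^{1/2}Q_{L'}F_\lambda\xi}{\operatorname{sgn}(V)|V|^{1/2}TQ_L\varphi}.
\]
By \eqref{hs}, all four operators applied to $\xi$ and $\varphi$ on the right are Hilbert-Schmidt. So $K\in\JJ^1$, and also
\[
\tT^2J_0-J_0T^2=(\tT F_\lambda)K+K(TQ_L)\in\JJ^1 .
\]
By Theorem \ref{pearson}, $W_\pm(\tT^2,T^2,F_\lambda Q_L)$ and $W_\pm(T^2,\tT^2,Q_L\cB F_\lambda)$ exist.

\emph{Step 2: From $g$ to $h$.} Fix $L$. Lemma \ref{structure} shows that $\tT Q_L=\cB^{-1}TQ_L$ is bounded, and that $Q_L=\cB^{-1}VQ_L+\tT T^{-1}Q_L$. Hence, as operators from $\HH$ to $\HH_+$,
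\begin{align*}
(\cB^{-1/2}-F_\lambda)Q_L={}&(\cB^{-1/2}-1)Q_L+1_{[0,1/\lambda)}(|\tT|)\,\cB^{-1}VQ_L\\
&+1_{[0,1/\lambda)}(|\tT|)\,\tT T^{-1}Q_L+1_{(\lambda,\infty)}(|\tT|)\,Q_L .
\end{align*}
The first two terms are compact by \eqref{hs}. The other two have norm at most $C/\lambda$, with $C$ independent of $\lambda$. For $\varphi\in\im Q_LP_\ac(T^2)$ it follows that
\[
\limsup_{t\to\pm\infty}\big\|(\cB^{-1/2}-F_\lambda Q_L)\e^{-\ii tT^2}\varphi\big\|_+\leq2C\|\varphi\|/\lambda .
\]
As $\lambda$ is arbitrary, Step 1 shows that $\e^{\ii t\tT^2}\cB^{-1/2}\e^{-\ii tT^2}\varphi$ is Cauchy for $t\to\pm\infty$. When $L$ varies, these $\varphi$ are dense in $\im P_\ac(T^2)$.

\emph{Step 3: From $h$ to $g$.} Fix $\lambda$, and choose $L$ with $X:=(1-Q_L)F_\lambda\in\JJ^2$. Then
\[
(\cB^{1/2}-Q_L\cB)F_\lambda=(\cB^{1/2}-Q_L\cB)X+(\cB^{1/2}-1)Q_LF_\lambda-Q_LVQ_LF_\lambda
\]
is compact from $\HH_+$ to $\HH$, again by \eqref{hs}. So Step 1 shows that $\e^{\ii tT^2}\cB^{1/2}\e^{-\ii t\tT^2}\xi$ converges for $\xi\in\im F_\lambda P_\ac(\tT^2)$. When $\lambda$ varies, these $\xi$ are dense in $\im P_\ac(\tT^2)$.
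\end{proof}

We return to the Hodge-Laplacian. The first form of the result involves no curvature. Note that its hypothesis (i) holds trivially for quasi-isometric metrics.

\begin{theorem}\label{abstract}
Let $g$ be complete, let $h$ be a measurable metric, and let $k\in\{0,\dots,m\}$. Assume that
\begin{enumerate}[(i)]
\item for every $\varepsilon>0$, inequality \eqref{form} holds with some $C_\varepsilon$ in the degrees $k-1$, $k$, $k+1$;
\item for every compact $S\subset(0,\infty)$, the operators $\theta^{1/2}1_S(H_g^{(k)})$ and $\theta^{1/2}(\Id+\delta_g)1_S(H_g^{(k)})$ are Hilbert-Schmidt.
\end{enumerate}
Then the $W_\pm(H_h^{(k)},H_g^{(k)},J)$ exist and are complete. If $h$ is quasi-isometric to $g$, they coincide with $W_\pm(H_h^{(k)},H_g^{(k)},I)$.
\end{theorem}

\begin{proof}
We apply the above with $j=k$ and $j=k-1$, omitting $j=m$ and $j=-1$. Assumption (A) is part of (i). To check (B), let $S:=[L^{-2},L^2]$ and write $Q_L=Q'+Q''$, where $Q'$ is the component in degree $k$. Then
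\[
Q'=1_S(H^{(k)}_g)Q',\qquad Q''=T\,1_S(H_g^{(k)})\,T^{-1}Q''.
\]
On $k$-forms, $T$ is one of the two pointwise orthogonal components of $\Id+\delta_g$. So (B) follows from (ii).

Let $\varphi\in\im P_\ac(H_g^{(k)})$ be orthogonal to $\Ker\Id_g$. On this subspace $H_g=\delta_g\Id_g$. Proposition \ref{pair} with $j=k$ provides $k$-forms $\psi_\pm\in\im P_\ac(\delta_h\Id_h)$ with
\[
\big\|J\e^{-\ii tH_g}\varphi-\e^{-\ii t\delta_h\Id_h}\psi_\pm\big\|_h\to0\quad\text{as }t\to\pm\infty .
\]
These are orthogonal to $\Ker\Id_h$, so we may replace $\delta_h\Id_h$ by $H_h$. Forms $\varphi$ orthogonal to $\Ker\delta_g$ are treated in the same way with $j=k-1$. By \eqref{hodge}, $W_\pm(H_h^{(k)},H_g^{(k)},J)$ exists. The same argument, with the second half of Proposition \ref{pair}, shows that $W_\pm(H_g^{(k)},H_h^{(k)},J^*)$ exists. As $J$ is unitary, this proves completeness.

Finally, \eqref{pointwise} gives $\|(I-J)\varphi\|_h\leq\|\theta^{1/2}\varphi\|$. So $(I-J)1_S(H_g^{(k)})$ is compact for all compact $S\subset(0,\infty)$, which implies the last claim.
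\end{proof}

\begin{theorem}\label{main}
Let $g$ be complete, let $h$ be a measurable metric, let $k\in\{0,\dots,m\}$, and assume that
\[
\int_M(\theta+\theta^m)\,w_k\,\Id\mu<\infty .
\]
Then the wave operators $W_\pm(H^{(k)}_h,H^{(k)}_g,J)$ exist and are complete. If $h$ is quasi-isometric to $g$, they coincide with $W_\pm(H^{(k)}_h,H^{(k)}_g,I)$.
\end{theorem}

\begin{proof}
The operator $\Id+\delta_g$ commutes with $H_g$ and is bounded on its bounded spectral subspaces. So Proposition \ref{bernstein} with $f=\theta$ gives hypothesis (ii) of Theorem \ref{abstract}. For (i), use $\theta\leq n+f_n$ with $f_n:=\theta1_{\{\theta>n\}}$, and apply Proposition \ref{sobolev} to $f_n$. This suffices because $\int f_n^mw_k\,\Id\mu\to0$ as $n\to\infty$.
\end{proof}

\section{Applications and counterexamples}\label{sec4}

\subsection{Applications}

\begin{corollary}\label{lower}
Let $g$ be complete, and let $h$ be a measurable metric with
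\[
\int_M\frac{\theta(x)+\theta(x)^m}{v_g(x,1)}\,\mu(\Id x)<\infty .
\]
\begin{enumerate}[a)]
\item If $\RR$ is bounded from below, then the conclusion of Theorem \ref{main} holds for all $k$, and hence for the total Hodge-Laplacians.
\item If only $\Ric_g$ is bounded from below, then it holds for $k\in\{0,m\}$, and for all $k$ when $m\leq3$.
\end{enumerate}
\end{corollary}

\begin{proof}
In each case $\inf r_k>0$. The Bishop-Gromov inequality then gives $w_k\leq Cv_g(\cdot,1)^{-1}$.
\end{proof}

For instance, every measurable metric $h$ on Euclidean space with $\theta\in\IL^1\cap\IL^m$ has $\sigma_\ac(H_h^{(k)})=[0,\infty)$ for all $k$. The next statement contains the main theorem of \cite{BGM}.

\begin{corollary}
Let $g$ be complete, with curvature endomorphism bounded from below. Let $r_0:M\to(0,1]$ be a Borel lower bound for its harmonic radius, with a fixed Euclidean distortion. If $\psi:M\to\IR$ is a bounded Borel function with $\int|\psi|\,r_0^{-m}\,\Id\mu<\infty$, then the $W_\pm(H_{\e^{2\psi}g},H_g,I)$ exist and are complete.
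\end{corollary}

\begin{proof}
By the Gallot-Meyer estimate \cite{GaM}, a lower bound $-c\leq0$ for the curvature endomorphism gives $\RR^{(j)}\geq-cj(m-j)$. The harmonic charts give $v_g(\cdot,1)\geq c'r_0^m$ with $c'>0$. Finally $\theta=\e^{m|\psi|}-1\leq C|\psi|$, so Corollary \ref{lower} applies.
\end{proof}

\begin{remark}
Let $h$ be quasi-isometric to $g$. Then $\theta$ is comparable to the zeroth order deviation used in \cite{HPW,GT,Ba}.

a) In \cite{HPW} and \cite{GT}, the hypotheses on $g$ are shown to make $\theta^{1/2}f(H_g^{(0)})$ and $\theta^{1/2}\Id f(H_g^{(0)})$ Hilbert-Schmidt, with $f(\lambda)=(1+\lambda)^{-n}$ and $f(\lambda)=\e^{-t\lambda}$, respectively. By Theorem \ref{abstract}, the corresponding hypotheses on $h$ can be omitted.

b) Suppose, as in \cite{Ba}, that the negative part of $\RR$ is in the Kato class of $g$, and let $p_t$ be the scalar heat kernel of $g$. The covariant Feynman-Kac formula, the Cauchy-Schwarz inequality and Khas'minskii's lemma (see \cite{Gu}) give
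\[
|\e^{-tH_g}u(x)|^2\leq C_t\sup_yp_t(x,y)\,\|u\|^2 .
\]
So Theorem \ref{abstract} applies in all degrees once $\int\theta(x)\sup_yp_t(x,y)\,\mu(\Id x)<\infty$ for one $t>0$. The other hypotheses of the main result of \cite{Ba} are not needed.

c) Let $(g_t)_{0\leq t\leq t_0}$ be a Ricci flow starting from $g$, where $\RR$ is bounded from below. Assume that $a:=\sup_t|\Ric_{g_t}|_{g_t}$ is bounded and integrable with respect to $v_g(\cdot,1)^{-1}\mu$. Then $\theta_{g,g_t}\leq Ca$, so $\sigma_\ac(H^{(k)}_{g_t})$ is independent of $t$ for every $k$. For $k=0$ this is in \cite{GT}. The version for forms in \cite{Ba} also requires an integral condition on $\nabla\Ric$.
\end{remark}

\subsection{Counterexamples}

Two of the examples rest on a logarithmic phase shift of the kind known from Coulomb scattering. Fix a smooth $\eta:\IR\to[0,\infty)$ with $\eta=0$ on $(-\infty,1]$, $\eta(x)=1/x$ on $[2,\infty)$ and $\int_1^2\eta=\log2$. Put $s(x):=x+\int_1^x\eta$, so that $s(x)=x+\log x$ for $x\geq2$. In $\IL^2(\IR)$ let $H_0:=-\partial_x^2$, and define a unitary operator $Z$ by
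\[
(Zu)(s(x)):=s'(x)^{-1/2}u(x).
\]

\begin{lemma}\label{phase}
Let $u\neq0$ have Fourier transform $\hat u\in\Cc((1,2))$, and define $u^t$ by $\widehat{u^t}(p):=\e^{-\ii p\log(2tp)}\hat u(p)$. Then
\[
\|\e^{\ii tH_0}Z\e^{-\ii tH_0}u-u^t\|\to0\quad\text{as }t\to+\infty,
\]
and $u^t$ has no strong limit.
\end{lemma}

\begin{proof}
Let $(D_tv)(x):=(2\ii t)^{-1/2}\e^{\ii x^2/4t}\hat v(x/2t)$. The explicit kernel of the free group gives $\|\e^{-\ii tH_0}v-D_tv\|\leq\|x^2v\|/4t$. As $\|x^2u^t\|=O(\log^2t)$, it suffices to compare $ZD_tu$ with $D_tu^t$. For large $t$, both vanish at $s=s(x)$ unless $t\leq x\leq4t$. In this range we have, uniformly,
\[
s'\to1,\qquad\frac{s-x}{2t}\to0,\qquad\frac{s^2-2s\log s-x^2}{4t}=O\Big(\frac{\log^2t}{t}\Big).
\]
This proves the first claim. By the Riemann-Lebesgue lemma $u^t\to0$ weakly, while $\|u^t\|=\|u\|$.
\end{proof}

\begin{proposition}\label{ex1}
For every $m\geq2$ there are smooth, complete, quasi-isometric metrics $g$, $h$ of bounded curvature such that $W_+(H_h^{(0)},H_g^{(0)},J)$ does not exist, although
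\[
\int_M\theta^pw_0^q\,\Id\mu<\infty\quad\text{whenever }p\geq1\geq q\text{ and }(p,q)\neq(1,1).
\]
\end{proposition}

\begin{proof}
Let $M$ be the product of $\IR$ with a flat torus $(\mathbb T^{m-1},g_{\mathbb T})$. Let $g:=\Id x^2+f(x)^2g_{\mathbb T}$, where $f>0$ is smooth, $f(x)=1$ for $x\leq0$ and $f(x)=1/x$ for $x\geq1$. Let $h$ be the pullback of $g$ under $(x,y)\mapsto(s(x),y)$. Then $\theta=0$ for $x\leq1$, and $\theta=O(x^{-1}\log x)$ as $x\to\infty$. The weight $w_0$ is comparable to $f^{1-m}$. This gives the integrability.

The functions of $x$ alone reduce both Laplacians, and $J$ preserves them. Multiplication by $f^{(m-1)/2}$ turns this part of $H_g^{(0)}$ into $H_1:=H_0+q_1$, with a bounded integrable potential $q_1$. The same holds for $H_h^{(0)}$ in the variable $s$, and $J$ becomes $Z$. The wave operators of the pair $H_1$, $H_0$ exist and are complete. If $W_+(H_1,H_1,Z)$ existed, then by the chain rule so would $W_+(H_0,H_0,Z)$. This contradicts Lemma \ref{phase}.
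\end{proof}

In the next examples $g$ is homogeneous, so the weight is constant.

\begin{proposition}\label{ex2}
\begin{enumerate}[a)]
\item On hyperbolic space $(\mathbb H^m,g)$, $m\geq2$, there is a metric $h$, smooth away from one point, with $\theta\in\IL^p$ for all $1\leq p<m$ and $\sigma_\ac(H_h^{(0)})\neq\sigma_\ac(H_g^{(0)})$.
\item On the product $(\IR\times\mathbb H^{m-1},g)$, $m\geq3$, there is a smooth complete metric $h$ with $\theta\in\IL^p$ for all $1\leq p<m-1$ and $\sigma_\ac(H_h^{(0)})\neq\sigma_\ac(H_g^{(0)})$.
\end{enumerate}
\end{proposition}

\begin{proof}
We write $g_{\mathbb S}$ for the round metric on a unit sphere.

a) In polar coordinates around a point $o$, let $h:=\rho(r)^2\Id r^2+\sinh^2(r)g_{\mathbb S}$. Here $\rho\geq1$ is smooth, with $\rho=2\coth r$ for $r\leq1$ and $\rho=1$ for $r\geq2$. Then $\theta=\rho-1$ is $O(1/r)$ and has compact support. In the variable $t=-2\log\sinh r$ we have $h=\Id t^2+\e^{-t}g_{\mathbb S}$ near $o$. Thus $h$ is complete on $M\setminus\{o\}$. Hence $\Cc(M\setminus\{o\})$ is a core for $\Id_h$ on functions, and $H_h^{(0)}$ is the Laplacian of this complete manifold. On functions $\e^{(m-1)t/4}u(t)$ in the cusp it acts as $u\mapsto-u''+\frac{(m-1)^2}{16}u$. By Lemma \ref{cook}, its absolutely continuous spectrum contains $[(m-1)^2/16,\infty)$. But $\sigma(H_g^{(0)})=[(m-1)^2/4,\infty)$.

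b) Write $g=\Id x^2+\Id r^2+\sinh^2(r)g_{\mathbb S}$ and $z:=\e^{x/2}r$. On $U:=\{x>1,\ 1<z<4\}$, the metric $g$ is quasi-isometric to $\Id x^2+\e^{-x}(\Id z^2+g_{\mathbb S})$. On the same set,
\[
h_1:=\Id x^2+(\Id(xz))^2+\e^{-x}g_{\mathbb S}
\]
is quasi-isometric to $\Id x^2+x^2\Id z^2+\e^{-x}g_{\mathbb S}$. Let $h:=\chi h_1+(1-\chi)g$, where $0\leq\chi\leq1$ is smooth, supported in $U$, and equal to $1$ on $U':=\{x>2,\ 2<z<3\}$.

On $U$ we have $cg\leq h\leq C(g+x^2\Id z^2)$ with $c>0$. So $h$ is complete, and all its eigenvalues relative to $g$ are bounded except the largest, which is $O(x^2\e^x)$. Hence $\theta\leq Cx\e^{x/2}1_U$, and for $p<m-1$
\[
\int_M\theta^p\,\Id\mu\leq C\int_1^\infty x^p\e^{(p-m+1)x/2}\,\Id x<\infty .
\]
With $y:=xz$, the set $U'$ is $\{x>2,\ 2x<y<3x\}\times\mathbb S^{m-2}$, and $h=\Id x^2+\Id y^2+\e^{-x}g_{\mathbb S}$ there. On functions $\e^{(m-2)x/4}u(x,y)$ the Laplacian acts as $-\partial_x^2-\partial_y^2+(m-2)^2/16$. Since $\sigma(H_g^{(0)})=[(m-2)^2/4,\infty)$, Lemma \ref{cook} gives the claim.
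\end{proof}

The last example uses a mechanism that is absent for functions. Under Ricci bounds alone, a form of bounded energy can travel to infinity inside a tube of finite volume.

\begin{proposition}\label{ex3}
For every $m\geq5$ there are smooth, complete, quasi-isometric metrics $g$, $h$, both with bounded Ricci curvature, such that $\inf v_g(\cdot,1)>0$ and $\theta\in\IL^1$, but $W_+(H_h^{(2)},H_g^{(2)},J)$ and $W_+(H_h^{(2)},H_g^{(2)},I)$ do not exist.
\end{proposition}

\begin{proof}
We treat $m=5$. For larger $m$ one takes the product with a flat torus, and the argument is unchanged.

\emph{Step 1: The metrics.} Let $(N,g_N)$ be the Eguchi-Hanson space \cite{EH}. It is a complete Ricci-flat $4$-manifold with Euclidean volume growth. By Bishop-Gromov, all its balls of radius $\rho$ have volume at least $c\rho^4$. Its standard radial coordinate $r\geq1$ satisfies $|\Id r|\leq1$ and $|\mathrm{Hess}\,r|\leq C/r$ for $r\geq2$, and $\{r\leq R\}$ has volume $O(R^4)$. It carries a closed and coclosed $2$-form $\omega$ with $|\omega|=\mathrm{const}\cdot r^{-4}$, which we normalize in $\IL^2$.

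Let $0\leq\chi\leq1$ be smooth, with $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$. For $x\geq1$ put $R(x):=x^{-1/2}\e^x$. On $M:=\IR\times N$ define
\[
g:=\Id x^2+\e^{-2x}g_N,\qquad h:=a^2\Id x^2+\e^{-2x}g_N,\qquad a:=1+\eta(x)\chi(r/R(x)),
\]
where $a=1$ for $x\leq1$. These metrics are complete and quasi-isometric. The volume bound on $N$ is scale invariant, so $\inf v_g(\cdot,1)>0$. Moreover $\theta=a-1$, and
\[
\int_M\theta\,\Id\mu\leq C\int_1^\infty\eta(x)\e^{-4x}R(x)^4\,\Id x=C\int_1^\infty\eta(x)x^{-2}\,\Id x<\infty .
\]
One has $\Ric_g=-4g$. For $h$, the slices $\{x\}\times N$ have the Ricci-flat metric $\gamma=\e^{-2x}g_N$ and the second fundamental form $-a^{-1}\gamma$. The Gauss, Codazzi and Riccati equations therefore express $\Ric_h$, in an adapted orthonormal frame, as a polynomial in $a^{-1}$, $\partial_xa$, $\nabla^\gamma a$ and $\mathrm{Hess}^\gamma a$. These are all bounded, since
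\[
|\partial_xa|\leq|\eta'|+C\eta,\qquad|\nabla^\gamma a|_\gamma\leq Cx^{1/2}\eta,\qquad|\mathrm{Hess}^\gamma a|_\gamma\leq Cx\eta\qquad(x\geq1).
\]

\emph{Step 2: A scattering channel for $g$.} The $\IL^2$-norm of $2$-forms on $N$ is scale invariant. So $u\mapsto u(x)\omega$ is an isometry from $\IL^2(\IR)$ into $\Omega^2_{\IL^2}(M,g)$, and
\[
\Id(u\omega)=u'\Id x\wedge\omega,\qquad\delta_g(u\omega)=0,\qquad\delta_g(u\,\Id x\wedge\omega)=-u'\omega .
\]
Hence this isometry intertwines $H_0$ and $H_g^{(2)}$.

\emph{Step 3: A scattering channel for $h$.} Define $E:\IL^2(\IR)\to\Omega^2_{\IL^2}(M,h)$ by $Ev:=(v\circ s)\,\omega$. The endomorphism $\cA$ equals $a$ on forms without $\Id x$, and $a^{-1}$ on multiples of $\Id x$. For $v\in\dom(H_0)$ it follows that $Ev\in\dom(\Id_h)\cap\dom(\delta_h)$, and that $|\delta_hEv|\leq C|\nabla^\gamma a||Ev|$ pointwise. For $\beta\in\dom(H_h^{(2)})$, the formulae of Step 2 give
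\begin{align*}
\sce{Ev}{H_h\beta}_h-\sce{EH_0v}{\beta}_h={}&\sce{(s'/a-1)(v'\circ s)\,\Id x\wedge\omega}{\Id\beta}\\
&+\sce{\delta_hEv}{\delta_h\beta}_h+\sce{(s'-a)EH_0v}{\beta}.
\end{align*}
The three left entries on the right are supported in $\{x\geq1,\ r\geq R(x)\}$. The $\IL^2(N)$-norm of $\omega$ over $\{r\geq R(x)\}$ is $O(R(x)^{-2})=O(\e^{-s(x)})$. So the norms of these entries are bounded by $C\|\e^{-|\cdot|}v^{(l)}\|$, with $l=1,0,2$ respectively.

Choose $\zeta\in\Cc(\IR)$ real with $\zeta=1$ on $[1,4]$. The operators $\e^{-|\cdot|}\partial^l\zeta(H_0)$ are trace class \cite[Theorem XI.21]{RS}. For $E_0:=1_{[0,4]}(H_h^{(2)})E\zeta(H_0)$ we conclude that $H_h^{(2)}E_0-E_0H_0\in\JJ^1$. By Theorem \ref{pearson}, $W_+(H_0,H_h^{(2)},E_0^*)$ exists.

\emph{Step 4: Comparison of the channels.} Let $u$ be as in Lemma \ref{phase}, and put $u_t:=\e^{-\ii tH_0}u$. Suppose that $\e^{\ii tH_h}J(u_t\omega)$ converges as $t\to+\infty$. The limit is absolutely continuous for $H_h$, with spectral support in $[1,4]$. By Step 3,
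\begin{equation}\label{limit}
\e^{\ii tH_0}\zeta(H_0)E^*J(u_t\omega)
\end{equation}
then converges too. A change of variables gives $E^*J(u_t\omega)=Z(bu_t)$, where
\[
b(x):=s'(x)^{-1/2}\int_Na(x,\cdot)^{1/2}|\omega|^2_{g_N}\,\Id\mu_{g_N}\longrightarrow1\quad\text{as }|x|\to\infty .
\]
Thus $\|(b-1)u_t\|\to0$. By Lemma \ref{phase}, \eqref{limit} equals $u^t+o(1)$ and has no limit, a contradiction. For $I$ in place of $J$, replace $a^{1/2}$ by $a$ in the definition of $b$.
\end{proof}

\appendix
\section{Pearson's theorem and Cook's method}\label{app}

For self-adjoint operators $H_1$, $H_2$ in Hilbert spaces $\HH_1$, $\HH_2$ and a bounded operator $J:\HH_1\to\HH_2$, one sets
\[
W_\pm(H_2,H_1,J):=\slim_{t\to\pm\infty}\e^{\ii tH_2}J\e^{-\ii tH_1}P_\ac(H_1).
\]
We call $W_\pm$ \emph{complete} if it is a partial isometry with initial space $\im P_\ac(H_1)$ and final space $\im P_\ac(H_2)$.

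The following facts can be found in \cite[Section XI.3]{RS}. Wave operators intertwine $H_1$ and $H_2$, take values in $\im P_\ac(H_2)$, and obey the chain rule. If $K$ is compact, then $K\e^{-\ii tH_1}P_\ac(H_1)\to0$ strongly. If $J$ is unitary and both $W_\pm(H_2,H_1,J)$ and $W_\pm(H_1,H_2,J^*)$ exist, then they are complete. The next result is \cite[Theorem XI.7]{RS}, applied to $J$ and to $J^*$.

\begin{theorem}[Pearson]\label{pearson}
Assume that there is a $K\in\JJ^1(\HH_1,\HH_2)$ such that
\[
\sce{H_2f_2}{Jf_1}-\sce{f_2}{JH_1f_1}=\sce{f_2}{Kf_1}\quad\text{for all }f_i\in\dom(H_i).
\]
Then $W_\pm(H_2,H_1,J)$ and $W_\pm(H_1,H_2,J^*)$ exist.
\end{theorem}

We also use a standard consequence of Cook's method.

\begin{lemma}\label{cook}
Let $\Gamma\subset\IR^d$ be an open set which coincides, outside a bounded set, with a nonempty open cone. Let $H$ be self-adjoint in $\HH$, let $H_1:=-\sum\partial_i^2+c$ with $c\in\IR$, and let $\iota:\IL^2(\Gamma)\to\HH$ be an isometry with $H\iota u=\iota H_1u$ for $u\in\Cc(\Gamma)$. Then $[c,\infty)\subset\sigma_\ac(H)$.
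\end{lemma}

\begin{proof}
Choose a smooth function $\chi$ supported in $\Gamma$, bounded together with its derivatives, which equals $1$ on a smaller open cone $\Gamma'$ outside a bounded set. Let $\hat u\in\Cc(\Gamma'\setminus\{0\})$. By non-stationary phase, $\|[H_1,\chi]\e^{-\ii tH_1}u\|$ and $\|(1-\chi)\e^{-\ii tH_1}u\|$ are $O(t^{-2})$ as $t\to+\infty$. So $\e^{\ii tH}\iota\chi\e^{-\ii tH_1}u$ has an integrable derivative, and it converges to a vector of norm $\|u\|$. The limit extends to an isometry which intertwines the part of $H_1$ with Fourier support in $\Gamma'$ with $H$. That part is absolutely continuous with spectrum $[c,\infty)$.
\end{proof}

\begin{thebibliography}{BGM}

\bibitem[BH]{BH} L.~Bandara, G.~Habib, \emph{Geometric singularities and Hodge theory}, arXiv:2407.01170.

\bibitem[Ba]{Ba} R.~Baumgarth, \emph{Scattering theory for the Hodge Laplacian}, J. Geom. Anal. 32 (2022); arXiv:2007.06447.

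\bibitem[BGM]{BGM} F.~Bei, B.~G\"uneysu, J.~M\"uller, \emph{Scattering theory of the Hodge-Laplacian under a conformal perturbation}, J. Spectr. Theory 7 (2017), 235--267.

\bibitem[Bi]{Bi} M.~Sh.~Birman, \emph{Scattering problems for differential operators with perturbation of the space}, Math. USSR Izv. 5 (1971), 459--474.

\bibitem[BG]{BG} S.~Boldt, B.~G\"uneysu, \emph{Scattering theory and spectral stability under a Ricci flow for Dirac operators}, arXiv:2003.10204.

\bibitem[BL]{BL} J.~Br\"uning, M.~Lesch, \emph{Hilbert complexes}, J. Funct. Anal. 108 (1992), 88--132.

\bibitem[De]{De} P.~Deift, \emph{Applications of a commutation formula}, Duke Math. J. 45 (1978), 267--310.

\bibitem[EH]{EH} T.~Eguchi, A.~J.~Hanson, \emph{Self-dual solutions to Euclidean gravity}, Ann. Physics 120 (1979), 82--106.

\bibitem[GaM]{GaM} S.~Gallot, D.~Meyer, \emph{Op\'erateur de courbure et laplacien des formes diff\'erentielles d'une vari\'et\'e riemannienne}, J. Math. Pures Appl. 54 (1975), 259--284.

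\bibitem[GM]{GM} S.~Gol\'enia, S.~Moroianu, \emph{The spectrum of Schr\"odinger operators and Hodge Laplacians on conformally cusp manifolds}, Trans. Amer. Math. Soc. 364 (2012); arXiv:0705.3559.

\bibitem[Gu]{Gu} B.~G\"uneysu, \emph{Covariant Schr\"odinger semigroups on Riemannian manifolds}, Birkh\"auser, 2017.

\bibitem[GT]{GT} B.~G\"uneysu, A.~Thalmaier, \emph{Scattering theory without injectivity radius assumptions, and spectral stability for the Ricci flow}, Ann. Inst. Fourier 70 (2020); arXiv:1709.01612.

\bibitem[HPW]{HPW} R.~Hempel, O.~Post, R.~Weder, \emph{On open scattering channels for manifolds with ends}, J. Funct. Anal. 266 (2014); arXiv:1202.0333.

\bibitem[LS]{LS} P.~Li, R.~Schoen, \emph{$L^p$ and mean value properties of subharmonic functions on Riemannian manifolds}, Acta Math. 153 (1984), 279--301.

\bibitem[MS]{MS} W.~M\"uller, G.~Salomonsen, \emph{Scattering theory for the Laplacian on manifolds with bounded curvature}, J. Funct. Anal. 253 (2007), 158--206.

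\bibitem[RS]{RS} M.~Reed, B.~Simon, \emph{Methods of modern mathematical physics III: Scattering theory}, Academic Press, 1979.

\bibitem[Ru]{Ru} M.~Rumin, \emph{Spectral density and Sobolev inequalities for pure and mixed states}, Geom. Funct. Anal. 20 (2010); arXiv:0906.2902.

\bibitem[St]{St} R.~S.~Strichartz, \emph{Analysis of the Laplacian on the complete Riemannian manifold}, J. Funct. Anal. 52 (1983), 48--79.

\bibitem[Ya]{Ya} D.~R.~Yafaev, \emph{Trace-class approach in scattering problems for perturbations of media}, arXiv:math/0403365.

\end{thebibliography}
\end{document}
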